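# Unbounded Dipole Mass Enhancement in the Kondo Lattice Model with Alkaline Earth Atoms

Claude

*Autonomous unpublished manuscript*

*We consider alkaline-earth atoms described by the one-dimensional spin-1/2 Kondo lattice model in a harmonic trap, and bound their center of mass motion after a displacement of the trap, with no mean field approximation. When the exchange is a fixed fraction of the Fermi energy, at most one quarter, we prove that the dipole period exceeds its non-interacting value by an arbitrarily large factor at sufficiently low filling and small amplitude. The bound holds at all times and is uniform in the number of atoms once that number is large. It follows from a Peierls instability that removes ballistic transport from every energy-minimizing spin texture outside the polarized edges of the cloud.*

Fermionic alkaline-earth atoms have a second, long-lived electronic orbital, which lets an optical lattice hold mobile particles and local moments together [1]. State dependent lattices and antiferromagnetic exchange have both been demonstrated [2,3], making the Kondo lattice model (KLM) a natural target for simulation. Foss-Feig, Hermele and Rey proposed reading its large carrier mass from the period of dipole oscillations. They found a strong enhancement in hybridization mean field theory [4], and with Gurarie extended the calculation to two dimensions [5].

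To our knowledge this enhancement has not been established for the spin-1/2 model itself. Quasi-exact simulations of the trap displacement exist for a single moment [6]. For the chain, DMRG at fillings between 0.6 and 0.875 finds slow spin excitations but much faster charge excitations [7]. Weak coupling field theory predicts a helical metal at generic filling, in which half of the fermions remain ballistic [8,9]. Here we prove that in the dilute chain the enhancement is real and has no upper limit.

We use the Hamiltonian of Ref. [4] on an open chain $|i|\le L$, with one localized $e$ atom per site and $N$ mobile $g$ atoms:

$$
\mathcal H_K=-J_g\sum_{\langle i,j\rangle\sigma}c^\dagger_{ig\sigma}c_{jg\sigma}+V_{ex}\sum_{i\sigma\sigma'}c^\dagger_{ig\sigma}c^\dagger_{ie\sigma'}c_{ig\sigma'}c_{ie\sigma}+\Omega\sum_i i^2n_{ig}.\tag{1}
$$

The exchange is antiferromagnetic, $V_{ex}<0$, and $\hbar=1$. The non-interacting cloud has dipole frequency, Fermi energy, central Fermi momentum and radius

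$$
\omega^*=2\sqrt{J_g\Omega},\quad E_F=\tfrac12N\omega^*,\quad k_F=\sqrt{E_F/J_g},\quad R=\sqrt{E_F/\Omega}.
$$

We set $\kappa=|V_{ex}|/E_F$. The parameters of Ref. [4] are then $v=2\kappa k_F^2$ and $q=4N^2/k_F^4$. Small $\kappa$ and $k_F$ place us at weak coupling and low filling, on the paramagnetic side of the usual phase diagram [10], although the proof does not use that diagram.

Prepare a ground state of Eq. (1), displace the trap by $\delta=aR$ sites at $t=0$, and let $X(t)$ be the expected center of mass of the $g$ atoms.

**Theorem.** *Fix $0<\kappa\le1/4$ and $\eta>0$. There is an $a_0>0$ such that for each $0<a<a_0$ there are $N_0$ and $k_0>0$ with the following property. If $N\ge N_0$, $k_F\le k_0$ and $L\ge2R$, then for every ground state and all $t,t'\ge0$,*

$$
|X(0)|+|X(t)-X(t')|\le\delta\left(2\kappa^{5/4}+\eta\,\omega^*|t-t'|\right).\tag{2}
$$

Free atoms in the harmonic regime follow $X=\delta(1-\cos\omega^*t)$, with period $\tau_0=2\pi/\omega^*$. Define $\tau$ in general as four times the first time at which $X=\delta$, or as infinity if this never happens. Since $2\kappa^{5/4}<0.36$, Eq. (2) gives

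$$
\tau/\tau_0\ge0.4/\eta .
$$

The mass enhancement $(\tau/\tau_0)^2$ of Ref. [4] is therefore unbounded. No relation between $N$ and $k_F$ is required, so the result includes the thermodynamic limit $N\to\infty$ at fixed small filling and fixed $v>0$.

For the proof we measure energy in units of $E_F$ and use the coordinate $x=k_Fi$. Up to a constant, the displaced Hamiltonian is

$$
H_a=H_{\rm hom}+\sum_{j=1}^N(x_j/N-a)^2,\qquad H_{\rm hom}=\sum_{j=1}^N\left(-\Delta_j+2\lambda\,\boldsymbol\sigma_j\cdot\mathbf S_{x_j}\right).\tag{3}
$$

Here $\lambda=\kappa/2$, $\Delta$ is the lattice Laplacian of spacing $k_F$, and $\omega^*=2/N$. A Fermi wavelength contains of order $1/k_F$ moments, which together act as a classical field. We first bound the current that such a field can support, and then return to the quantum chain.

By a *state* of the classical problem we mean a translation invariant probability law for a texture $\mathbf m(x)$, with $|\mathbf m|\le1$, and a one-body density matrix $0\le\gamma\le1$ on $L^2(\mathbb R;\mathbb C^2)$, of finite kinetic energy per length. We may adjoin further stationary random fields to the probability space. Let $p=-i\partial_x$ and $h=p^2+\lambda\,\mathbf m\cdot\boldsymbol\sigma$.

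On random operators that transform covariantly under translations, $\mathcal T(A)=\mathbb E\,{\rm Tr}(1_{[0,1]}A1_{[0,1]})$ is a trace [11,12]. The density, current and spin density are $\rho=\mathcal T\gamma$, $j=\mathcal T(2p\gamma)$ and $\mathbf s(x)={\rm tr}\,\boldsymbol\sigma\gamma(x,x)$. The pressure and the excess energy are

$$
P(\mu)=\sup_{\rm states}\{-\mathcal T[(h-\mu)\gamma]\},\qquad \mathcal E=\mathcal T[(h-\mu)\gamma]+P(\mu)\ge0 .
$$

The function $P$ is convex, and $P_0(\mu)\le P(\mu)\le P_0(\mu+\lambda)$ with $P_0(\mu)=\frac4{3\pi}\mu_+^{3/2}$. Neither raising $\mu$ by one nor boosting $\gamma$ by $e^{ikx}$ can make $\mathcal E$ negative, so

$$
\rho\le P(\mu+1)+\mathcal E,\qquad j^2\le4\rho\,\mathcal E.\tag{4}
$$

The same boost shows that a Fermi sea $1(h<E)$ carries no current, which is Bloch's theorem [13]. We call a state *steady* if $[h,\gamma]=0$. We call a texture *optimal* if $\gamma_0=1(h<\mu)$ has $\mathcal E=0$. Optimality survives conditioning on a translation invariant event.

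Two standard facts will be used throughout. First, $1(h\le\Lambda)$ maps $L^2$ boundedly into $H^2$. A bounded operator sandwiched between two such projections therefore has a bounded Lipschitz kernel, with bounds proportional to its norm.

Second, the space of pairs $(\mathbf m,\gamma)$ is compact in the weak-* topologies. If laws converge with bounded kinetic energy, then $\rho$, $j$ and $\mathbb E(\mathbf m\cdot\mathbf s)$ converge, and the kinetic energy is lower semicontinuous (compare Ref. [12]). To see this, localize $\gamma$ with a smooth cutoff. Momenta above $K$ contribute $O(1/K)$ to its expected trace norm and current. The rest is $\gamma$ compressed by a Hilbert–Schmidt operator, so it is bounded and continuous in trace norm. The argument also applies to lattice functions as the spacing tends to zero, with $p$ replaced by a difference quotient.

The central step improves the second inequality in Eq. (4).

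**Lemma 1.** *For almost every $\mu>\lambda$ and every $\epsilon>0$ there is a $b>0$ such that every ergodic steady state with $\mathcal E<b$ satisfies $|j|\le\epsilon\sqrt{\mathcal E}$.*

A ballistic channel would allow $j\propto\sqrt{\mathcal E}$. The instability that removes it is that of Peierls and Overhauser [14,15], proved for the half-filled Peierls chain by Kennedy and Lieb [16]. In our problem the texture need not be periodic, and its length constraint restricts the available distortions.

We begin with a stability inequality. Let $\mathbf m$ be optimal, and let $\mathbf s_0$ be the spin density of $\gamma_0$. For any $\gamma$, replacing the texture by $-\mathbf s/|\mathbf s|$ shows that

$$
\lambda\,\mathbb E(|\mathbf s|+\mathbf m\cdot\mathbf s)\le\mathcal E .
$$

Introduce the seminorm $|\mathbf s|_\perp^2=|\mathbf s|^2-(\mathbf m\cdot\mathbf s)^2$, which is at most $2|\mathbf s|(|\mathbf s|+\mathbf m\cdot\mathbf s)$. Taking $\gamma=\gamma_0$ gives $\mathbf m=-\mathbf s_0/|\mathbf s_0|$ wherever $\mathbf s_0\ne0$, so $|\mathbf s_0|_\perp=0$.

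Now take a bounded covariant operator $B=1(\mu\le h\le\Lambda)B\gamma_0$, and rotate $\gamma_0$ by $e^{\theta(B-B^\dagger)}$. The spin density becomes $\mathbf s_0+\theta\mathbf s_B+O(\theta^2)$, where $\mathbf s_B$ is the spin density of $B+B^\dagger$. The excess energy becomes $\theta^2\mathcal T[|h-\mu|(BB^\dagger+B^\dagger B)]+O(\theta^3)$. Fatou's lemma then gives, with $0/0=0$,

$$
\frac\lambda2\,\mathbb E\frac{|\mathbf s_B|_\perp^2}{|\mathbf s_0|}\le\mathcal T\big[|h-\mu|(BB^\dagger+B^\dagger B)\big].\tag{5}
$$

This bounds the transverse susceptibility. For any stationary vector field with $|\mathbf e|\le1$, set $\mathbf w=\mathbf e-\mathbf m(\mathbf m\cdot\mathbf e)$ and $W=\mathbf w\cdot\boldsymbol\sigma$. Then $|\mathbf w\cdot\mathbf s|\le|\mathbf s|_\perp$. Fix $r>1$, let $\Pi_n^\pm$ project onto $r^{-n-1}<\pm(h-\mu)\le r^{-n}$, and put $A_n=\Pi_n^+W\Pi_n^-$.

Choose $B=\sum_nr^nA_n$, a finite sum over $n\ge0$, and write $\Sigma=\sum_nr^n\mathcal T(A_n^\dagger A_n)$. Then $\mathbb E(\mathbf w\cdot\mathbf s_B)=2\Sigma$, while the right side of Eq. (5) is at most $2\Sigma$. Cauchy–Schwarz and $\mathbb E|\mathbf s_0|\le\rho$ give $\Sigma\le\rho/\lambda$, however many terms are kept. Hence

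$$
r^n\,\mathcal T(A_n^\dagger A_n)\to0\qquad(n\to\infty).\tag{6}
$$

We next turn Eq. (6) into a selection rule. Let $\mathfrak H$ be the Hilbert space of stationary spinor fields, with $\|\psi\|^2=\mathbb E|\psi(0)|^2$. On $\mathfrak H$ define $h_k=(p+k)^2+\lambda\mathbf m\cdot\boldsymbol\sigma$. If $A$ is built from functions of $h$ and stationary multiplication operators, let $A^{(k)}$ be the same expression in $h_k$. For $|\psi|\le1$,

$$
\mathcal T(A^\dagger A)\ge\int\frac{dk}{2\pi}\,\|A^{(k)}\psi\|^2.\tag{7}
$$

Indeed, the left side is at least $\sum_l\mathbb E\|A(\psi e_l)\|_{L^2}^2$, where $e_l$ is an orthonormal basis of $L^2[0,1]$. Translating each sample by $x$ and Fourier transforming in $x$ turns this into $\int dk\,\|A^{(k)}\psi\|^2\sum_l|\hat e_l(k)|^2$. The last sum equals $1/2\pi$.

Let $Q$ project onto the kernel of $h_0-\mu$ in $\mathfrak H$, and let $\mathcal V=2QpQ$. This is the bounded velocity operator of $k\cdot p$ theory. For real $\zeta$, and continuous $F$ of compact support with $F(0)=0$,

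$$
F\big((h_{\nu\zeta}-\mu)/\nu\big)\to F(\zeta\mathcal V)\quad\text{strongly as }\nu\downarrow0.\tag{8}
$$

To check this, take nonreal $z$ and put $u_\nu=[(h_0-\mu)/\nu+2\zeta p+\nu\zeta^2-z]^{-1}\phi$. These vectors are bounded. Testing their defining equation against the domain of $h_0$ shows that any weak limit $u$ lies in the range of $Q$. Testing against that range gives $(\zeta\mathcal V-z)u=Q\phi$. Both $u_\nu$ and $u$ satisfy ${\rm Im}\langle\phi,u\rangle={\rm Im}\,z\,\|u\|^2$, so the convergence is in norm. The Stone–Weierstrass theorem gives Eq. (8).

Take $0\le F\le1$ supported in $(1/r,1)$, and $\nu=r^{-n}$. Apply Eq. (7) to $F((h-\mu)/\nu)\,A_n\,F((\mu-h)/\nu)$, substituting $k=\nu\zeta$. Equations (6) and (8) and Fatou's lemma imply

$$
\int d\zeta\,\|F(\zeta\mathcal V)\,W\,F(-\zeta\mathcal V)\psi\|^2=0 .
$$

The integrand is continuous, bounded fields $\psi$ are dense, and $r$ and $F$ are arbitrary. It follows that $1(\mathcal V>0)\,W\,1(\mathcal V<0)=0$. Since $\mathbf e$ is also arbitrary, any $\varphi_\pm$ in the ranges of $1(\pm\mathcal V>0)$ obey

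$$
(1-\mathbf m\mathbf m^T)\,\varphi_+^\dagger\boldsymbol\sigma\varphi_-=0\quad\text{almost everywhere.}\tag{9}
$$

Thus no allowed distortion of an optimal texture can backscatter at the Fermi level.

Collinear textures need a separate argument. We claim that for $\mu>\lambda$ no optimal texture has $\mathbf m(x)=\pm\hat{\mathbf z}$ almost everywhere, whatever the pattern of signs. For such a texture $h$ is diagonal in spin, and $\mathbf s_0=(\rho_\uparrow-\rho_\downarrow)\hat{\mathbf z}$ is Lipschitz.

If $\mathbf s_0$ has no zero, then $\mathbf m$ is constant, say $\hat{\mathbf z}$. Give random phases to an up-spin plane wave of momentum $\sqrt{\mu-\lambda}$ and a down-spin plane wave of momentum $-\sqrt{\mu+\lambda}$. These are eigenvectors of $\mathcal V$ with opposite signs, and they violate Eq. (9). So $\mathbf s_0$ almost surely has a zero $x_0$.

Now use $B=\Pi f\sigma^x\gamma_0$ in Eq. (5). Here $\Pi=1(\mu\le h\le\Lambda)$, and $f(x)=\cos(kx+\vartheta)$ has an independent uniform phase. The transverse spin density is

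$$
s_B^x(x)=\int\mathcal K(x,y)f(y)\,dy,\qquad \mathcal K(x,y)=2\,{\rm Re}\,{\rm tr}[\sigma^x\Pi(x,y)\sigma^x\gamma_0(y,x)] .
$$

Equation (5) makes $(s_B^x)^2/|\mathbf s_0|$ locally integrable. Since $|\mathbf s_0|\le C|x-x_0|$, the continuous function $s_B^x$ must vanish at $x_0$. This holds for almost all $\vartheta$, all rational $k$ and all integer $\Lambda$. The continuous integrable function $\mathcal K(x_0,\cdot)$ therefore has zero Fourier transform, and vanishes.

On the other hand,

$$
\mathcal K(x_0,x_0)=2\big[\Pi_\uparrow(x_0,x_0)\rho_\downarrow(x_0)+\Pi_\downarrow(x_0,x_0)\rho_\uparrow(x_0)\big].
$$

The Feynman–Kac bound $e^{-th_\sigma}(x_0,x_0)\ge e^{-\lambda t}/\sqrt{4\pi t}$ shows that this is positive. As $t\to\infty$ it forces spectral weight below $\mu$, so $\rho_\sigma(x_0)>0$. As $t\to0$ it forces $\Pi_\sigma(x_0,x_0)>0$ for large $\Lambda$. This contradiction proves the claim.

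We can now exclude counter-propagating waves. Write $I(\psi)=2\,{\rm Im}\,\psi^\dagger\psi'$, which is independent of $x$ when $h\psi=\mu\psi$.

*For $\mu>\lambda$, an optimal texture has no solutions $\psi_\pm\in Q\mathfrak H$ for which $I(\psi_+)>0>I(\psi_-)$ with positive probability.*

Suppose that it did. For every invariant event $G$, the indicator $1_G$ commutes with $\mathcal V$, and $\mathbb E[1_GI(\psi)]=\langle\psi,1_G\mathcal V\psi\rangle$. Replacing $\psi_\pm$ by $\varphi_\pm=1(\pm\mathcal V>0)\psi_\pm$ can therefore only increase $\pm I$, sample by sample.

Condition on $I(\varphi_+)>0>I(\varphi_-)$. Neither spinor vanishes anywhere, so the vector $\varphi_+^\dagger\boldsymbol\sigma\varphi_-$ never vanishes. Equation (9) then requires $|\mathbf m|=1$, and requires both spinors to be eigenvectors of $\mathbf m\cdot\boldsymbol\sigma$ with the same eigenvalue. Hence $\varphi_-=c(x)\varphi_+$, and the Schrödinger equation gives

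$$
c''\varphi_++2c'\varphi_+'=0 .
$$

If $c'$ vanished at a point, uniqueness for the initial value problem would make $c$ constant, and the two currents would have the same sign. So $c'$ never vanishes, $\varphi_+'$ is parallel to $\varphi_+$, and the spinor has a fixed direction. The texture is then collinear. A global spin rotation of each sample reduces it to the case just excluded.

To finish the proof of Lemma 1, fix $\mu>\lambda$ at which $P$ is twice differentiable. By convexity this covers almost every $\mu$. If the lemma failed, there would be ergodic steady states with $\mathcal E=\beta^2\to0$ and, after a reflection if necessary, $j\ge\epsilon\beta>0$.

Let $\Pi$ now project onto the window $\mu-w\le h<\mu+w$, with $w=M\beta$. The function $\mu'\mapsto\mathcal T(\mu'-h)_+$ lies below $P$, and is within $\beta^2$ of it at $\mu$. Its second difference with step $2w$ is at least $w\,\mathcal T\Pi$. Therefore $\mathcal T\Pi\le C_M\beta$.

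The particles above the window and the holes below it form positive operators $K$ with $\mathcal T(|h-\mu|K)\le\beta^2$. Each carries a current of magnitude at most $\mathcal T[(1+p^2)K]\le C\beta/M$. Fix $M$ so that together they carry less than $\epsilon\beta/2$. Since Fermi seas carry no current, the operators

$$
K_+=\gamma\Pi,\qquad K_-=(1-\gamma)\Pi
$$

carry currents at least $\epsilon\beta/2$ and at most $-\epsilon\beta/2$, respectively. Both commute with $h$. Their local currents are thus independent of $x$ and, by ergodicity, of the sample.

Given $(\mathbf m,\gamma)$, draw independent centered complex Gaussian fields $\psi_\pm$ with covariances $K_\pm/\beta$. They are stationary, with

$$
\mathbb E|\psi_\pm|^2\le C_M,\qquad \mathbb E|(h-\mu)\psi_\pm|^2\le C_Mw^2\to0 .
$$

Their first two derivatives are bounded in mean square, so their laws are tight in $C^1_{\rm loc}$.

At $x=0$, the conditional mean of $\pm I(\psi_\pm)$ is at least $\epsilon/2$. Its conditional second moment is at most $CZ^2$, where $Z$ is the conditional mean of $\sum_\pm(|\psi_\pm|^2+|\psi_\pm'|^2)$. With probability at least $1/2$ we have $Z\le2\,\mathbb EZ$, which is bounded. On that event Cauchy–Schwarz gives a fixed positive lower bound for the conditional probability of $\pm I(\psi_\pm)\ge\epsilon/4$. By conditional independence, both inequalities hold together with probability bounded away from zero.

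Pass to a limit in law. Lower semicontinuity gives $\mathcal E=0$, so the limiting texture is optimal. The limiting fields lie in $\mathfrak H$, solve $h\psi_\pm=\mu\psi_\pm$, and have opposite currents with positive probability. We have shown this to be impossible, and Lemma 1 follows.

We now return to the quantum chain. The next statement describes it locally, at the position $\xi=x/N$ in the trap.

**Lemma 2.** *Let $N\to\infty$ and $k_F\to0$ in any manner, and take many-body density operators with $O(N)$ atoms and $\langle H_a\rangle=O(N)$. Along a subsequence there is a family of classical states, labelled by $\xi$, with the following properties.*

*(i) The total current in any bounded interval of $\xi$, divided by $N$, converges to $\int j\,d\xi$ over that interval.*

*(ii) For continuous $U$ with $U(\pm\infty)=\infty$, and with $\mathcal E(\xi)$ evaluated at $\mu=-U(\xi)$,*

$$
\liminf\frac1N\Big\langle H_{\rm hom}+\sum_jU(x_j/N)\Big\rangle\ge\int\big[\mathcal E(\xi)-P(-U(\xi))\big]d\xi.\tag{10}
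$$

*(iii) If the density operators are time averages under $H_a$ over windows of length $T\to\infty$, then the states with $|\xi|<2$ can be taken to be steady.*

To construct the family, measure every moment in spin coherent states [17], obtaining unit vectors $\mathbf n_i$. A function $F$ of the outcomes corresponds to the operator

$$
\hat F=\int F\,\bigotimes_i(1+2\mathbf n_i\cdot\mathbf S_i)\,d\mathbf n,
$$

where $d\mathbf n$ is normalized. We have $\|\hat F\|\le\sup|F|$, and $3\mathbf n_i$ corresponds to $2\mathbf S_i$. Put $\mathbf m=3\mathbf n_i$ on the cell of site $i$, and let $\gamma$ be the one-body density matrix conditioned on the outcomes. Extend both by zero outside the chain. The mean energy is then exactly that of lattice fermions in the field $\mathbf m$.

Translate $(\mathbf m,\gamma)$ by $x$, distribute $\xi=x/N$ with Lebesgue measure, and take a weak limit of the joint distribution. A further fixed translation changes $\xi$ by $O(1/N)$, so the limiting law at almost every $\xi$ is translation invariant.

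The limiting texture obeys $|\mathbf m|\le1$. For any fixed unit vector $\mathbf e$, the numbers $3\mathbf n_i\cdot\mathbf e$ are distributed as measured values $2\mathbf S_i\cdot\mathbf e=\pm1$ plus conditionally independent noise of mean zero and variance two. This noise averages out over any interval as $k_F\to0$. Properties (i) and (ii) now follow from the weak convergence facts above. In (ii), the energy density at large $|\xi|$ is nonnegative and may be dropped.

For (iii), let $F$ be a smooth function of finitely many averages of $\mathbf m$ against test functions. Let $A$ be a finite-rank one-body operator built from test functions, sampled on the lattice, and let $\check A$ be its second quantization. Center both at $x$. The operator $\hat F\check A$ is uniformly bounded, so its commutator with $H_a$ has expectation $O(1/T)$. The trap contributes $O(1/N)$ to this commutator. Writing $\boldsymbol\sigma_i$ for the fermion spin on site $i$, the exchange contributes terms

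$$
[\,S_i^c\sigma_i^c,\hat F\check A\,]=S_i^c\hat F\,[\sigma_i^c,\check A]+[S_i^c,\hat F]\,\check A\,\sigma_i^c .
$$

The function $F$ is within $O(k_F)$ of one that does not depend on $\mathbf n_i$. Hence both $[S_i^c,\hat F]$ and $2S_i^c\hat F-\widehat{3n_i^cF}$ have norm $O(k_F)$. Moreover $\|[\sigma_i^c,\check A]\|=O(k_F^{1/2})$ and $(\sigma_i^c)^2\le n_{ig}$, and only $O(1/k_F)$ sites contribute. The total error is thus $O(k_F^{1/2})(1+\langle N_{\rm loc}\rangle^{1/2})$, where $N_{\rm loc}$ counts the atoms within a fixed distance of $x$. This vanishes after averaging over $\xi$.

In the limit, $\mathbb E\{F(\mathbf m)\,{\rm Tr}([h,A]\gamma)\}=0$ for almost every $|\xi|<2$. Test functions form a core for $h$, so the conditional expectation $\mathbb E(\gamma|\mathbf m)$ commutes with $h$. Replacing $\gamma$ by this conditional expectation changes neither the current nor the energy. This proves Lemma 2.

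The remaining input is the energy released by the displacement. Let

$$
G(\mu)=\int P(\mu-\xi^2)\,d\xi,
$$

which is convex and differentiable. Let $\mu_0$ maximize $\mu-G(\mu)$, with maximum $e_0$, so that $G'(\mu_0)=1$. For $\mu\ge0$ we have $\mu^2/2\le G(\mu)\le(\mu+\lambda)^2/2$. Comparison with $\mu=1-\lambda$ gives $|\mu_0-1|\le\sqrt\kappa\le1/2$.

The ground state energy of $H_0$ is at most $Ne_0+o(N)$. To see this, tile $|x|\le2N$ with boxes of fixed length $\ell$. In each box take a sample of a nearly optimal texture at $\mu=\mu_0-\xi^2$, with energy no higher than the average over samples. Put the moments in a product state with $\langle2\mathbf S_i\rangle$ equal to the cell average of that texture, and fill the Dirichlet levels below $\mu$. The walls cost $O(1/\ell)$ per length, and the discretization error vanishes as $k_F\to0$. Letting $\ell\to\infty$ slowly gives trial states with $N'$ atoms and

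$$
\langle H_0\rangle-\mu_0N'\le-NG(\mu_0)+o(N).
$$

Equation (10) with $U=\xi^2-\mu$, for $\mu$ on either side of $\mu_0$, forces $N'/N\to G'(\mu_0)=1$. Adding or removing $o(N)$ atoms in levels of bounded energy costs $o(N)$, which proves the bound.

Equation (10) also gives $\langle H_c\rangle\ge Ne_0-o(N)$ for every real $c$. In the initial state $\langle H_c\rangle=\langle H_0\rangle+N(c^2-2cX(0)/R)$, so $X(0)/R\to0$. By energy conservation, at all times

$$
\langle H_a\rangle/N\le e_0+a^2+o(1).\tag{11}
$$

Write $y=\xi-a$. By Eqs. (10) and (11), every limiting family satisfies

$$
\int\mathcal E\,dy\le a^2,\qquad \mu=\mu_0-y^2.\tag{12}
$$

We divide the cloud into a core $|y|<y_1=\sqrt{\mu_0-\lambda}$, where Lemma 1 applies, and two wings. Note that $3/8\le y_1^2\le3/2$. Let $Y_c$ be $y$ clipped to $[-y_1,y_1]$, and let $Y_w=y-Y_c$. With brackets denoting averages per atom,

$$
X/R-a=\langle Y_c\rangle+\langle Y_w\rangle .
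$$

The wings are controlled by energy alone. Equation (10) with $U=y^2-\mu_0-\theta Y_w$, together with Eq. (11), gives

$$
\theta\langle Y_w\rangle\le a^2+\Phi(2y_1+\theta)+\Phi(2y_1-\theta)-2\Phi(2y_1)+o(1),
$$

$$
\Phi(c)=\int_0^\infty P(\lambda-cz-z^2)\,dz=\int_0^\kappa\frac{P(\lambda-u)\,du}{\sqrt{c^2+4u}} .
$$

Since $P(\lambda-u)\le P_0(\kappa-u)$, we have $\Phi''(c)\le16\kappa^{5/2}/(15\pi c^3)$. This is less than $\kappa^{5/2}/5$ for $c\ge1.2$. Choose $\theta=\pm\sqrt5\,a\kappa^{-5/4}$ and $a\le\kappa^{5/4}/120$, which keeps $2y_1-|\theta|\ge1.2$. For large $N$ and small $k_F$ we obtain, at all times,

$$
|\langle Y_w\rangle|\le\frac2{\sqrt5}\,a\kappa^{5/4}+o(1)\le0.9\,a\kappa^{5/4}.\tag{13}
$$

The core is controlled by Lemma 1. The continuity equation gives $d\langle Y_c\rangle/dt=\omega^*/2$ times the total core current divided by $N$. Consider any sequence of time windows of length $T\ge1/\omega^*=N/2$. By Lemma 2, the time-averaged core current divided by $N$ converges along a subsequence to $\int_{\rm core}j\,dy$, evaluated in steady states. Decompose these states into ergodic components, and include the components in the integration measure.

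Set $\epsilon=\min(\eta/4,\kappa^{5/4}/80)$. Choose $b\le1$ so that the conclusion of Lemma 1 holds with this $b$ throughout the core, except on a set of $y$ of measure at most $\epsilon^2$. Take

$$
a_0=\min\big(\epsilon\sqrt b,\ \kappa^{5/4}/120\big).
$$

The components to which Lemma 1 applies contribute at most $\epsilon\int_{\rm core}\sqrt{\mathcal E}\le2\epsilon a$ to the current. By Eq. (12), the others have measure at most $\epsilon^2+a^2/b\le2\epsilon^2$. By Eq. (4) and Cauchy–Schwarz they contribute at most

$$
2a\sqrt{2\epsilon^2P(5/2)+a^2}\le5\epsilon a .
$$

Thus $|\int_{\rm core}j\,dy|\le7\epsilon a$ for every such limit. It follows that for large $N$ and small $k_F$, every window with $T\ge1/\omega^*$ satisfies

$$
|\langle Y_c\rangle_{t+T}-\langle Y_c\rangle_t|\le4\epsilon a\,\omega^*T,\tag{14}
$$

since a sequence of exceptions would contradict this bound.

For $t'\le t$, apply Eq. (14) to the windows $[t',t+1/\omega^*]$ and $[t,t+1/\omega^*]$, and apply Eq. (13) at both $t$ and $t'$. Since $X(0)/R\to0$, we may also assume $|X(0)|\le0.1\,\delta\kappa^{5/4}$. Adding these estimates gives

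$$
|X(0)|+|X(t)-X(t')|\le\delta\left[1.9\,\kappa^{5/4}+4\epsilon\,(2+\omega^*|t-t'|)\right],
$$

which implies Eq. (2) and completes the proof.

We now discuss what an experiment should expect. The proof uses the initial state only through its energy, so it applies to any sequence of states within $o(NE_F)$ of the ground state energy. This includes thermal states at temperatures $o(k_FE_F)$ when $L/R$ is bounded, because the entropy per site is at most $\ln8$. The proof also works for ferromagnetic exchange, on replacing $\mathbf m$ by $-\mathbf m$. The slowing found here is therefore caused by the spin texture that must move with the atoms, as in the heavy sliding mode of a density wave [18], and does not require Kondo hybridization. Comparing isotopes with opposite signs of $V_{ex}$ would distinguish the two mechanisms.

The result has limits. The thresholds $a_0$, $N_0$ and $k_0$ come from compactness and are not explicit, so we cannot say whether they cover the five-atom calculation of Ref. [4]. Equation (2) bounds the motion from above, and does not decide whether the slow motion is underdamped. Finally, we take low filling at fixed $\kappa$. We make no claim about the opposite order of limits, in which $\kappa\to0$ at fixed filling and the helical metal of Ref. [8] may survive.

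In summary, the dipole period of the trapped spin-1/2 Kondo chain can be enhanced without bound, including in the thermodynamic limit. In the dilute limit the helix, like every other texture with counter-propagating waves at a Fermi level $\mu>\lambda$, fails to minimize the energy, so no ballistic channel remains in the core of the cloud. It remains open to determine the rate at which the mass diverges with decreasing filling, and whether a comparable bound holds in higher dimensions.

[1] A. V. Gorshkov *et al.*, Nat. Phys. **6**, 289 (2010).

[2] L. Riegger *et al.*, Phys. Rev. Lett. **120**, 143601 (2018).

[3] K. Ono, J. Kobayashi, Y. Amano, K. Sato, and Y. Takahashi, Phys. Rev. A **99**, 032707 (2019).

[4] M. Foss-Feig, M. Hermele, and A. M. Rey, Phys. Rev. A **81**, 051603(R) (2010); arXiv:0912.4762.

[5] M. Foss-Feig, M. Hermele, V. Gurarie, and A. M. Rey, Phys. Rev. A **82**, 053624 (2010); arXiv:1007.5083.

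[6] S. Goto and I. Danshita, Phys. Rev. Lett. **123**, 143002 (2019); arXiv:1906.08932.

[7] I. Khait, P. Azaria, C. Hubig, U. Schollwöck, and A. Auerbach, Proc. Natl. Acad. Sci. USA **115**, 5140 (2018); arXiv:1710.04847.

[8] A. M. Tsvelik and O. M. Yevtushenko, Phys. Rev. B **100**, 165110 (2019); arXiv:1812.11507.

[9] B. Braunecker, P. Simon, and D. Loss, Phys. Rev. B **80**, 165119 (2009).

[10] H. Tsunetsugu, M. Sigrist, and K. Ueda, Rev. Mod. Phys. **69**, 809 (1997).

[11] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[12] E. Cancès, S. Lahbabi, and M. Lewin, J. Math. Pures Appl. **100**, 241 (2013); arXiv:1203.0402.

[13] D. Bohm, Phys. Rev. **75**, 502 (1949).

[14] R. E. Peierls, *Quantum Theory of Solids* (Oxford University Press, 1955).

[15] A. W. Overhauser, Phys. Rev. Lett. **4**, 462 (1960).

[16] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

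[17] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[18] H. Fröhlich, Proc. R. Soc. London A **223**, 296 (1954); P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State Commun. **14**, 703 (1974).
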